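# Degeneracy Loci for Sequences of General, Symmetric and Skew-Symmetric Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Fulton's degeneracy locus formula to sequences of bundle maps, of any ranks and directions, in which any number of the maps are symmetric, skew-symmetric, or defined by two maximal isotropic subbundles. We classify the loci, show that the universal ones have rational singularities, and give positive formulas for their classes, together with a formula in $K$-theory.

## 1. Introduction

Our purpose is to extend Fulton's degeneracy locus formula [F4, Theorem 3.7] to all the classical groups. Consider vector bundles and maps
$$E_0\to E_1\to\dots\to E_n \tag{1}$$
on a complex algebraic scheme $X$. In [F4] the ranks first increase and then decrease, and the loci are represented by universal Schubert polynomials. That paper ends by asking for analogues for the other classical groups.

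Here the ranks are arbitrary, and each map, independently of the others, may be general, symmetric or skew-symmetric. In the last two cases $E_i=E_{i-1}^\vee$. More generally, a map may come from two maximal isotropic subbundles of a symplectic or orthogonal bundle.

Each point of $X$ then has one of finitely many *types* $\tau$, which determines in particular the ranks of all composites in (1). Let $\Omega_\tau$ be the locus where the type is $\tau$ or a degeneration of $\tau$. We prove that the universal loci are normal and Cohen–Macaulay, with rational singularities, and that $\Omega_\tau$ is represented by
$$\sum_\mu c_\mu(\tau)\,\Delta_{\mu_1}(E_1-E_0)\cdots\Delta_{\mu_n}(E_n-E_{n-1}). \tag{2}$$
The factor $\Delta_{\mu_i}$ is a Schur $S$-, $Q$- or $P$-polynomial according as the $i$th map is general, symmetric or skew-symmetric. The $c_\mu(\tau)$ are explicit nonnegative integers. When the arrows point in arbitrary directions, the class is a sum of products of double Schubert polynomials, and there is a corresponding formula in $K$-theory.

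Two parts of this picture were known. For general maps, Buch and Fulton [B-F] allowed arbitrary ranks. Knutson, Miller and Shimozono [K-M-S] proved (2) with positive coefficients, using the lacing diagrams of Abeasis and Del Fra. Versions in $K$-theory are in [B] and [M], and arbitrary directions are treated in [B-R] and [K-K-R].

For the other groups, there are formulas for one symmetric or skew-symmetric map [J-L-P], [H-T], and for two isotropic flags [F3], [I-M-N], [T]. In terms of (1), these allow one special map, with injections before it and surjections after it. We remove both restrictions. The symmetric quivers of [D-W], where the whole sequence is self-dual, pose a different problem.

Section 2 contains the definitions. The main results, Theorems 3.5 and 3.6, are proved in Section 3. In Section 4 we return to Fulton's sequence and obtain universal Schubert polynomials of types B, C and D.

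For general maps, the singularities are understood by comparison with Schubert varieties of $GL_N$ [Z], [L-M], [B-Z]. We instead attach a classical group to each map, and glue the Dynkin diagrams along the simple roots of the groups $GL(E_i)$. The loci then become Richardson varieties inside a smooth Schubert variety of a Kac–Moody group. Glued diagrams were used for other stratifications in [B-He], Schubert varieties with this kind of bundle structure are studied in [R-S], and related double cosets appear in [L-Y]. We work over $\mathbb C$ because of the results on Kac–Moody groups that we quote.

## 2. Definitions of Chains and Lacing Diagrams

A *link* from a bundle $E$ of rank $a$ to a bundle $F$ of rank $b$ consists of a bundle $V$ of rank $N$ containing $E$ as a subbundle, and a surjection $V\to F$ with kernel $K$. There are four kinds, according to the structure group $G$ of $V$.

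- In kind A, $G=GL_N$ and $N=a+b$.
- In kinds B, C, D, we have $a=b\ge1$, the group $G$ is $SO_{2a+1}$, $Sp_{2a}$, $SO_{2a}$ respectively, and $E$ and $K^\perp$ are maximal isotropic.

In kind D we fix the parity of $\dim(E\cap K)$, and call the link even or odd accordingly. The *map* of a link is the composite $E\to F$.

Every map $\varphi:E\to F$ comes from a link of kind A: embed $E$ in $V=E\oplus F$ as the graph of $\varphi$. If $F=E^\vee$ and $\varphi$ is symmetric or skew-symmetric, the same construction gives a link of kind C or D.

A *chain* consists of bundles $E_0,\dots,E_n$, of ranks $e_0,\dots,e_n$, and $n$ links. The $i$th link goes either from $E_{i-1}$ to $E_i$ (*forward*) or from $E_{i-1}^\vee$ to $E_i^\vee$ (*backward*). The ranks, kinds, parities and directions are fixed throughout. If a link of kind B or D is present, we invert $2$ in Chow groups.

We use antidiagonal forms on $\mathbb C^N$. Let $B$, $B^-$ and $T$ be the upper triangular, lower triangular and diagonal subgroups of $G$. The Weyl group lies in $S_N$, and $\dot w\in G$ denotes a monomial matrix with entries in the positions $(w(j),j)$. For the $i$th link we write $G_i$ for the group, $W_i$ for its Weyl group and $I_i$ for its set of simple roots.

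A *lacing diagram* has columns of $e_0,\dots,e_n$ dots, numbered from the top, with edges between consecutive columns. The edges for a forward link determine an element $w$ of its Weyl group, as follows.

- In kind A the edges form a partial matching, and are solid. Then $w$ is the shortest permutation such that, for $j\le b$ and $k\le a$, one has $w(j)=k$ exactly when right dot $j$ is joined to left dot $k$.
- In the other kinds the edges form a complete matching, and each is solid or dotted. An edge from right dot $j$ to left dot $k$ means $w(j)=k$ if it is solid, and $w(j)=N+1-k$ if it is dotted. In kind D the number of dotted edges has the parity of the link, and for an odd link we multiply $w$ on the left by the transposition $(a,a+1)$.

For a backward link, turn both columns upside down first. A diagram is thus a sequence $\mathbf w=(w_1,\dots,w_n)$, and its *length* is $\sum l(w_i)$.

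A *type* $\tau$ is a class of diagrams under permutations of the dots within columns. Its shortest diagrams are called *minimal*, and their length is denoted $d(\tau)$.

We next describe the universal chain. A *source frame* of a link is a $G$-frame of $V$ whose first $a$ vectors span $E$; for an odd link use the vectors $1,\dots,a-1,a+1$. A *target frame* is one whose last $N-b$ vectors span $K$. In kind D we orient $V$ so that target frames exist.

Let $g\in G$ be the matrix whose rows express a source frame in a target frame. Changing the frames replaces $g$ by $p'gp^{-1}$, where $p'$ and $p$ lie in parabolic subgroups $P'\supset B^-$ and $P\supset B$. The frames of the $i$th link give bases of $E_{i-1}$ and $E_i$; for a backward link we take dual bases in reverse order. This gives surjections $P_i'\to GL_{e_{i-1}}$ and $P_i\to GL_{e_i}$, which preserve upper and lower triangularity. Put
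$$\mathbb G=G_1\times\dots\times G_n,$$
and let $H\subset\prod(P_i'\times P_i)$ be the subgroup where $p_i$ and $p'_{i+1}$ have the same image in $GL_{e_i}$ for $0<i<n$. The $H$-orbits on $\mathbb G$ are the isomorphism classes of chains of vector spaces.

Let $T_H$ be the diagonal torus of $H$. The Levi subgroup of $H$ is the product of the groups $GL_{e_i}$ and, for each link of kind A, two general linear groups acting on $V/E$ and $K$. The orbits of its Weyl group $W_H$ on $W_1\times\dots\times W_n$ are therefore the types. The shortest sequences in an orbit are the minimal diagrams.

For one link, let $\mathfrak S_w$ and $\mathfrak G_w$ be the classes of $\overline{B^-\dot wB}$ and its structure sheaf in $A^*_{T\times T}(G)$ and $K_{T\times T}(G)$. If $w$ comes from a diagram, these are the double Schubert and Grothendieck polynomials of the appropriate Lie type, in the Chern roots $x$ of $F$ and $y$ of $E$; see [F2], [B], [I-M-N], [K-N].

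We need one property of these polynomials. The bundle $\mathbf 1^m\oplus V\oplus\mathbf 1^m$ is a link from $\mathbf 1^m\oplus E$ to $\mathbf 1^m\oplus F$. For $w^+=1^m\times w\times1^m$ and $m\ge N$,
$$\mathfrak S_{w^+}(0^m,x;\,0^m,y)=\mathfrak S_w(x;y),\qquad \mathfrak S_{w^+}(x,0^m;\,y,0^m)=\Phi_w(F-E), \tag{3}$$
where $\Phi_w$ is the Stanley symmetric function of the corresponding type. In kind A this is the usual stable limit. In the other kinds it is the specialization of the polynomials of [I-M-N] in which both sets of auxiliary variables vanish; see also [T].

By [E-G] and [B-H],
$$\Phi_w=\sum_\lambda a_{w\lambda}\Delta_\lambda, \tag{4}$$
where the nonnegative integers $a_{w\lambda}$ count tableaux. In kind A, $\Delta_\lambda=\det(c_{\lambda'_i+j-i})$. In kind C, $\Delta_\lambda$ is Schur's Pfaffian $Q_\lambda$, with $Q_k=c_k$. In kinds B and D, $\Delta_\lambda=P_\lambda=2^{-\ell(\lambda)}Q_\lambda$.

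We now glue the Dynkin diagrams. For $0<i<n$, the simple roots of $GL_{e_i}$ form a subset $J_i$ of both $I_i$ and $I_{i+1}$. Let $I$ be the disjoint union of the $I_i$ with these two copies of $J_i$ identified, for each $i$. Put $J_0=J_n=\emptyset$. Each element of $I$ lies in $I_i$ for an interval of indices $i$, and
$$(I_1\cup\dots\cup I_i)\cap(I_{i+1}\cup\dots\cup I_n)=J_i. \tag{5}$$

Normalize the root systems so that the roots $\epsilon_j-\epsilon_k$ have square length $2$. Two elements of a common $I_i$ keep their inner product, which does not depend on $i$. Declare all other pairs orthogonal. This defines a symmetrizable generalized Cartan matrix. Its Weyl group $W$, which may be infinite, contains each $W_i$ as a standard parabolic subgroup.

Write $*$ for the Demazure product on $W$, so that $u*s=\max(u,us)$ for a simple reflection $s$. Let $z$ be the Demazure product of the longest elements of $W_1,\dots,W_n$. By the subword property, $W_1\cdots W_n=\{v\mid v\le z\}$. Moreover, every $v\le z$ has a *reduced factorization* $v=w_1\cdots w_n$, with $w_i\in W_i$ and $l(v)=\sum l(w_i)$.

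**Lemma 2.1.** *Two sequences in $W_1\times\dots\times W_n$ have the same product if and only if they differ by an element of $W_{J_1}\times\dots\times W_{J_{n-1}}\subset W_H$.*

*Proof.* This subgroup preserves products. Conversely, suppose $w_1\cdots w_n=w_1'\cdots w_n'$. Then $w_1^{-1}w_1'$ lies in $W_{I_1}\cap W_{I_2\cup\dots\cup I_n}$, which is $W_{J_1}$ by (5). So we may assume $w_1=w_1'$, cancel this factor, and repeat. ∎

Let $H_0\subset H$ be the subgroup where each $p_i$ lies in the standard parabolic subgroup $P_{J_i}$ of $G_i$, and each $p_i'$ lies in the opposite parabolic subgroup $P^-_{J_{i-1}}$. It is connected and contains $T_H$.

**Lemma 2.2.** *Every $H_0$-orbit in $\mathbb G$ contains a point $\dot{\mathbf w}=(\dot w_1,\dots,\dot w_n)$. The $H_0$-orbit of $\dot{\mathbf w}$ depends only on the product $w_1\cdots w_n$, and its $H$-orbit depends only on the type.*

*Proof.* We show by induction on $k$ that the first $k$ matrices can be made monomial. We also show, for $k<n$, that the subgroup of $H_0$ fixing these $k$ monomial matrices has image in $GL_{e_k}$ containing a Borel subgroup $B_k$, with $B_k$ containing the diagonal torus.

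Let $B'$ be the inverse image of $B_{k-1}$ in $P^-_{J_{k-1}}$; for $k=1$ take $B'=B^-$. This is a Borel subgroup of $G_k$ containing $T$. By the Bruhat decomposition, $g_k\in B'\dot w_kB$ for some $w_k$. So we can move $g_k$ to $\dot w_k$ without changing the earlier matrices. The stabilizer of $\dot w_k$ in $B'\times P_{J_k}$ projects onto $P_{J_k}\cap\dot w_k^{-1}B'\dot w_k$. The image of this group in $GL_{e_k}$ is the required $B_k$.

A change of the representatives $\dot w_i$ can be undone by $T_H$, working from left to right. The remaining assertions now follow from Lemma 2.1 and the description of types as $W_H$-orbits. ∎

## 3. Formulas for the Loci

Let $\mathcal G$ be the minimal Kac–Moody group of the Cartan matrix above, divided by its center. The simple roots identify its maximal torus $\mathcal T$ with $(\mathbb C^*)^I$. Let $\mathcal B$ and $\mathcal B^-$ be its opposite Borel subgroups, and $\mathcal P_J$ its standard parabolic subgroups.

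In $\mathcal G/\mathcal B$ we have the Schubert varieties $Y_u$, of dimension $l(u)$, and the opposite Schubert varieties
$$Y^v=\bigcup_{v'\ge v}\mathcal B^-v'\mathcal B/\mathcal B.$$
We use the following results.

**(i)** ([Ku1, Chapters 7 and 8].) Each $Y_u$ is normal and Cohen–Macaulay. For $\mathbf u=(u_1,\dots,u_n)$, multiplication maps the twisted product
$$\widetilde Y_{\mathbf u}=\overline{\mathcal Bu_1\mathcal B}\times^{\mathcal B}\dots\times^{\mathcal B}\overline{\mathcal Bu_n\mathcal B}/\mathcal B$$
onto $Y_{u_1*\dots*u_n}$, and pushes $[\mathcal O]$ forward to $[\mathcal O]$ in equivariant $K$-theory. It is birational when $l(u_1\cdots u_n)=\sum l(u_i)$.

**(ii)** ([Ku2], [K-S].) The scheme $Y^v\cap Y_u$ is empty unless $v\le u$. In that case it is reduced and irreducible of dimension $l(u)-l(v)$. It is normal and Cohen–Macaulay, with rational singularities, and its structure sheaf has no higher cohomology.

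Let $\widehat G_i\supset\mathcal T$ be the Levi subgroup of $\mathcal P_{I_i}$. It is a finite-dimensional reductive group with the same adjoint group $\overline G_i$ as $G_i$. We make these identifications using simple root vectors in the $G_i$, chosen successively so that they agree on each $J_i$. Put $\widehat{\mathbb G}=\prod\widehat G_i$ and $\overline{\mathbb G}=\prod\overline G_i$.

**Proposition 3.1.** *The Schubert variety $Y_z$ is smooth, and the map $\pi:\widehat{\mathbb G}\to Y_z$ sending $(g_1,\dots,g_n)$ to $g_1\cdots g_n\mathcal B$ is smooth and surjective.*

*Proof.* The variety
$$Y'=\mathcal P_{I_1}\times^{\mathcal P_{J_1}}\mathcal P_{I_2}\times^{\mathcal P_{J_2}}\dots\times^{\mathcal P_{J_{n-1}}}\mathcal P_{I_n}/\mathcal B$$
is a tower of bundles with fibers $G_i/P_{J_i}$. It is therefore smooth and projective, and multiplication maps it onto $Y_z$. This map is injective by the argument of Lemma 2.1, since (5) gives $\mathcal P_{I_i}\cap\mathcal P_{I_{i+1}\cup\dots\cup I_n}=\mathcal P_{J_i}$. As $Y_z$ is normal, the map is an isomorphism.

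The $i$th stage of the tower becomes trivial when pulled back to $\widehat G_1\times\dots\times\widehat G_{i-1}$. It follows that $\widehat{\mathbb G}\to Y'$ is a composite of base changes of the smooth surjections $\widehat G_i\to G_i/P_{J_i}$. ∎

The torus $\mathcal T^{n+1}$ acts on $\widehat{\mathbb G}$ by $g_i\mapsto t_{i-1}g_it_i^{-1}$, and $\pi$ is equivariant when it acts on $Y_z$ through $t_0$. Let $\mathcal K$ be the subgroup where $\alpha(t_i)=1$ for all $\alpha\in I_i\cup I_{i+1}$, with $I_0=I_{n+1}=\emptyset$. It acts on $\widehat G_i$ by the central element $t_{i-1}t_i^{-1}$.

The resulting map from $\mathcal K$ to the center of $\widehat{\mathbb G}$ is an isomorphism. Indeed, suppose $\alpha$ lies exactly in $I_p,\dots,I_q$. The unrestricted values $\alpha(t_i)$ are those with $i<p-1$ or $i>q$. They correspond bijectively to the values $\alpha(t_{i-1}t_i^{-1})$ with $i<p$ or $i>q$.

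Hence $\widehat{\mathbb G}\to\overline{\mathbb G}$ is a principal $\mathcal K$-bundle, and $\mathcal T^{n+1}$-stable subvarieties and equivariant classes descend to $\overline{\mathbb G}$. They can then be pulled back along the smooth surjection $\mathbb G\to\overline{\mathbb G}$. This pullback is $T_H$-equivariant. For if an element of $T_H$ has components $p_i$ and $p_{i+1}'$, these agree on the roots in $J_i$, so $T_H$ acts on $\overline{\mathbb G}$ through $\mathcal T^{n+1}/\mathcal K$.

For $v\le z$, let $Z_v^\circ\subset Z_v\subset\mathbb G$ be the subvarieties obtained in this way from $\pi^{-1}(\mathcal B^-v\mathcal B/\mathcal B)$ and $\pi^{-1}(Y^v)$. By (ii) and Proposition 3.1, $Z_v$ is the closure of $Z_v^\circ$ and has codimension $l(v)$. It is normal and Cohen–Macaulay, with rational singularities.

**Proposition 3.2.** *The sets $Z_v^\circ$, for $v\le z$, are the $H_0$-orbits in $\mathbb G$.*

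*Proof.* The point $\dot{\mathbf w}$ lies in $Z^\circ_{w_1\cdots w_n}$. By Lemma 2.2 it is enough to show that $H_0$ preserves each $Z_v^\circ$. We have seen this for $T_H$. The root subgroups belonging to $J_i$ act on $g_i$ and $g_{i+1}$ together, and do not change the product.

Let $\alpha$ be a positive root of $G_i$ outside the span of $J_i$. Its root subgroup $U_\alpha$ acts on the right of $g_i$ alone. By (5), $\alpha$ is not in the span of $J=I_{i+1}\cup\dots\cup I_n$.

Take an integrable module of regular highest weight $\lambda$. Since $\lambda-\beta+\alpha$ is not a weight for any $\beta$ in the span of $J$, the group $U_\alpha$ fixes all vectors of weight $\lambda-\beta$. It therefore fixes $\mathcal P_J/\mathcal B$ pointwise. Thus
$$(g_{i+1}\cdots g_n)^{-1}\,U_\alpha\,(g_{i+1}\cdots g_n)\subset\mathcal B,$$
and $U_\alpha$ preserves $Z_v^\circ$.

The remaining generators are the groups $U_{-\alpha}$ acting on the left of $g_i$, with $\alpha$ positive and outside the span of $J_{i-1}$. The same argument, followed by the Chevalley involution, gives
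$$(g_1\cdots g_{i-1})\,U_{-\alpha}\,(g_1\cdots g_{i-1})^{-1}\subset\mathcal B^-.$$
So these also preserve $Z_v^\circ$. ∎

Call a simple root of the Levi subgroup of $H$ *free* if it does not belong to one of the factors $GL_{e_i}$ with $0<i<n$. A free root acts on only one side of one $G_i$, and we regard it as an element of $I_i$. Consider the following condition on a sequence $\mathbf w$:
$$\begin{aligned}
w_1\cdots w_i(\alpha)&>0&&\text{for each free root $\alpha$ on the right of $G_i$},\\
(w_i\cdots w_n)^{-1}(\alpha)&>0&&\text{for each free root $\alpha$ on the left of $G_i$}.
\end{aligned}\tag{6}$$

**Proposition 3.3.** (a) *If $\mathbf w$ satisfies (6) and has product $v$, then $Z_v$ is the closure of $H\dot{\mathbf w}$.*

(b) *The minimal diagrams of a type $\tau$ satisfy (6). They are exactly the reduced factorizations of one element $v(\tau)\in W$.*

(c) *The $H$-orbits in $\mathbb G$ correspond bijectively to the types. The orbit of type $\tau$ has closure $Z_{v(\tau)}$, which is the union of the orbits of the types $\tau'$ with $v(\tau')\ge v(\tau)$.*

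*Proof.* (a) Let $\alpha$ be free on the right of $G_i$, and let $H_\alpha$ be generated by $H_0$ and $U_{-\alpha}$. Then $H_0\backslash H_\alpha\cong\mathbb P^1$, and $H_0U_{-\alpha}$ is dense in $H_\alpha$. By (6),
$$\dot w_1\cdots\dot w_i\,U_{-\alpha}\,\dot w_{i+1}\cdots\dot w_n\subset\mathcal B^-\dot v.$$
So $H_\alpha\dot{\mathbf w}$ is contained in $Z_v=\overline{H_0\dot{\mathbf w}}$. It follows that $Z_v=\overline{H_\alpha\dot{\mathbf w}}$ is stable under $H_\alpha$. Free roots on the left are treated symmetrically, and the groups $H_\alpha$, with $H_0$, generate $H$.

(b) By Lemma 2.1, every sequence has the same type as a reduced factorization of its product. Hence a minimal diagram $\mathbf w$ is a reduced factorization, and no sequence of its type has a shorter product.

Suppose $w_1\cdots w_i(\alpha)<0$ for a free root $\alpha$ on the right of $G_i$. Replacing $w_i$ by $w_is_\alpha$ would keep the type and shorten the product, which is impossible. The other half of (6) is proved in the same way.

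By (a) and Lemma 2.2, all minimal diagrams of type $\tau$ give the same $Z_v$, hence the same $v$. Conversely, each reduced factorization of this $v$ has type $\tau$ and length $d(\tau)$.

(c) Every orbit arises from a type, by Lemma 2.2. Distinct types have distinct elements $v(\tau)$, by Lemma 2.1, and so have distinct orbit closures. Finally, $Z_{v'}\subset Z_v$ if and only if $v'\ge v$. ∎

The classes of the varieties $Z_v$ are given by a form of the coproduct formula for Schubert classes (cf. [K-K]), which we prove directly.

**Proposition 3.4.** *In $A^*_{T_H}(\mathbb G)$ and $K_{T_H}(\mathbb G)$,*
$$[Z_v]=\sum_{\substack{w_1\cdots w_n=v\\ \text{reduced}}}\mathfrak S_{w_1}\cdots\mathfrak S_{w_n},\qquad
[\mathcal O_{Z_v}]=\sum_{w_1*\dots*w_n=v}(-1)^{\sum l(w_i)-l(v)}\,\mathfrak G_{w_1}\cdots\mathfrak G_{w_n}. \tag{7}$$
*Here $w_i\in W_i$, and the $i$th factor is pulled back from $G_i$.*

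*Proof.* The map $\pi$ factors through the smooth projective variety
$$\widetilde Y=\mathcal P_{I_1}\times^{\mathcal B}\dots\times^{\mathcal B}\mathcal P_{I_n}/\mathcal B.$$
The $i$th stage of this tower has fiber $G_i/B$, and its structure group is a Borel subgroup of $\widehat G_i$. Equivariant $K$-theory for this Borel subgroup is the same as for $\mathcal T$. So the opposite Schubert class of $w\in W_i$ induces a class in $K_{\mathcal T}(\widetilde Y)$. It pulls back to $\mathfrak G_w$, and we give it the same name.

It suffices to prove the second identity on $\widetilde Y$, with the pullback $\gamma$ of $[\mathcal O_{Y^v\cap Y_z}]$ as its left side. The subvarieties $\widetilde Y_{\mathbf u}$, with $u_i\in W_i$, are the closures of the cells of a $\mathcal T$-stable affine paving. A class is therefore determined by its equivariant Euler characteristics on these subvarieties.

Put $u=u_1*\dots*u_n$, and write $[v\le u]$ for $1$ or $0$ according as $v\le u$ or not. The varieties $Y^v\cap Y_z$ and $Y_u$ are Cohen–Macaulay and meet properly in the smooth variety $Y_z$, so their higher Tor sheaves vanish. By (i) and (ii),
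$$\chi(\widetilde Y_{\mathbf u},\gamma)=\chi(\mathcal O_{Y^v\cap Y_u})=[v\le u].$$
Pushing forward one stage at a time, and using the same fact in each $G_i/B$, gives
$$\chi(\widetilde Y_{\mathbf u},\mathfrak G_{w_1}\cdots\mathfrak G_{w_n})=\prod_i[w_i\le u_i].$$

It remains to compare these numbers. In the monoid algebra of $(W,*)$, with basis $h_w$, put $\varepsilon_u=\sum_{w\le u}(-1)^{l(w)}h_w$. For a simple reflection $s$, the set $\{w\le u*s\}$ is the disjoint union of the pairs $\{w,ws\}$ with $w\le u$ and $w<ws$. Hence $\varepsilon_u(1-h_s)=\varepsilon_{u*s}$, and consequently
$$\varepsilon_{u_1}\cdots\varepsilon_{u_n}=\varepsilon_{u_1*\dots*u_n}.$$
The coefficient of $h_v$ in this equation is the required equality of Euler characteristics.

For the first identity, integrate over $\widetilde Y_{\mathbf u}$ instead. The left side gives $1$ if $\mathbf u$ is a reduced factorization of $v$, and $0$ otherwise. The product $\mathfrak S_{w_1}\cdots\mathfrak S_{w_n}$ gives $1$ if $\mathbf u=\mathbf w$, and $0$ otherwise. ∎

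When $v=v(\tau)$, the sequences in the second sum of (7) are lacing diagrams. To see this, recall that $a*b=a'b=ab'$, with additive lengths, for some $a'\le a$ and $b'\le b$. So each $w_i$ in such a sequence is also the $i$th factor of some reduced factorization of $v$.

Now take a chain on a pure-dimensional scheme $X$. Its compatible frames form a principal $H$-bundle $\mathcal F\to X$, and the matrices $g_i$ define a section $s$ of the smooth bundle $\mathcal F\times^H\mathbb G$. Following [F4, §3], set
$$\Omega_\tau=s^{-1}\bigl(\mathcal F\times^HZ_{v(\tau)}\bigr),\qquad \boldsymbol\Omega_\tau=s^{!}\bigl[\mathcal F\times^HZ_{v(\tau)}\bigr]\in A_{\dim X-d(\tau)}(\Omega_\tau).$$
Thus $\Omega_\tau$ consists of the points whose type $\tau'$ satisfies $v(\tau')\ge v(\tau)$. Expressions in Chern roots are interpreted by the splitting principle, that is, on $\mathcal F/T_H$.

**Theorem 3.5.** *Consider chains with any ranks, kinds and directions, and let $\tau$ be a type.*

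(a) *The universal locus $Z_{v(\tau)}$ is irreducible of codimension $d(\tau)$. It is normal and Cohen–Macaulay, with rational singularities.*

(b) *The image of $\boldsymbol\Omega_\tau$ in $A_*(X)$ is*
$$\sum_{\mathbf w}\mathfrak S_{w_1}\cdots\mathfrak S_{w_n}\cap[X],$$
*summed over the minimal diagrams of type $\tau$.*

(c) *If $\Omega_\tau$ has codimension $d(\tau)$, then $\boldsymbol\Omega_\tau$ is a positive cycle with support $\Omega_\tau$. If also $X$ is Cohen–Macaulay, then so is $\Omega_\tau$, we have $\boldsymbol\Omega_\tau=[\Omega_\tau]$, and*
$$[\mathcal O_{\Omega_\tau}]=\sum_{w_1*\dots*w_n=v(\tau)}(-1)^{\sum l(w_i)-d(\tau)}\,\mathfrak G_{w_1}\cdots\mathfrak G_{w_n}.$$

*Proof.* Part (a) follows from Proposition 3.3 and the properties of $Z_v$ noted above. Part (b) is the pullback of the first identity in (7), by Proposition 3.3(b).

The section $s$ is a regular embedding, so the positivity in (c) is [F1, Proposition 7.1]. If $X$ is Cohen–Macaulay, then so is $\mathcal F\times^HZ_{v(\tau)}$, by (a). When the intersection is proper, local equations for $s(X)$ form a regular sequence on this scheme. The intersection is then Cohen–Macaulay, its multiplicities are its lengths, and the higher Tor sheaves vanish. Pulling back the second identity in (7) completes the proof. ∎

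Formula (2) follows by adding trivial summands, a device used for general maps in [K-M-S] and [B-F-R].

**Theorem 3.6.** *If all links are forward, the image of $\boldsymbol\Omega_\tau$ in $A_*(X)$ is the cap product of $[X]$ with*
$$\sum_{\mathbf w}\Phi_{w_1}(E_1-E_0)\cdots\Phi_{w_n}(E_n-E_{n-1}), \tag{8}$$
*summed over the minimal diagrams of type $\tau$. Hence (2) holds with*
$$c_\mu(\tau)=\sum_{\mathbf w}a_{w_1\mu_1}\cdots a_{w_n\mu_n}\ \ge0.$$

*Proof.* Replace each $E_i$ by $\mathbf 1^m\oplus E_i$, with $m$ large, and enlarge the links as in (3). The old simple roots are glued exactly as before. So $W$ is a standard parabolic subgroup of the new group $W^+$, and $W\cap W_i^+=W_i$. In particular $v=v(\tau)$ has the same reduced factorizations in $W^+$ as in $W$.

A minimal diagram still satisfies (6). The conditions for the old free roots are unchanged, and elements of $W$ send the new simple roots to positive roots. By Proposition 3.3(a), the new variety $Z_v^+$ is stable under the new group $H^+$. Its class $\sum_{\mathbf w}\prod_i\mathfrak S_{w_i^+}$ is therefore invariant under permutations of the Chern roots of each $\mathbf 1^m\oplus E_i$.

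By (3), listing the $m$ zero roots first gives the sum in Theorem 3.5(b), and listing them last gives (8). Now apply (4). ∎

**Remark 3.7.** Let $M$ be the vector space of all sequences (1) of matrices, each general, symmetric or skew-symmetric as prescribed. To present a link of kind A, C or D as a graph is to choose a common complement to $E$ and $K$, isotropic in kinds C and D. In kind D we take the parity of the link to be that of $a$. These complements form a nonempty open subset of an irreducible Grassmannian.

Thus $H\times M\to\mathbb G$ is smooth and surjective, with irreducible fibers, and Theorem 3.5(a) holds for the loci $\Omega_\tau\subset M$. When all maps are general and forward, these are the determinantal quiver varieties, by [L-M]. They include the loci of [F4, Theorem 3.7].

**Remark 3.8.** In a forward chain, the rank of $E_i\to E_j$ is the number of solid paths from column $i$ to column $j$. Any conditions $\operatorname{rank}(E_i\to E_j)\le r_{ij}$ therefore define a union of loci $\Omega_\tau$ in $M$. Its codimension is the least length of a diagram satisfying the conditions. The components of that codimension have total class (8), summed over all such diagrams of least length.

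**Example 3.9.** Take ranks $1,2,2,1$, with a symmetric middle map $\beta$. Require that $\beta$ be singular and that both composites of two consecutive maps vanish. This locus has two components, each of codimension $3$. One is $\beta=0$, with class $Q_{2,1}(E_2-E_1)$.

The diagrams of the other have a path through all four columns whose middle edge is dotted, and one more solid edge in the middle. All four positions of the path are minimal. With $a=c_1(E_1-E_0)$, $b=c_1(E_3-E_2)$ and $Q_k=c_k(E_2-E_1)$, formula (8) gives
$$aQ_1b+aQ_2+Q_2b+Q_3=2c_1(E_1)\bigl(c_2(E_1)+c_1(E_0)c_1(E_3)\bigr).$$
The right side is also what one gets by choosing a line in $\ker\beta$ and pushing forward from $\mathbb P(E_1)$.

## 4. Universal Schubert Polynomials of Types B, C and D

We now return to the sequence considered in [F4],
$$F_1\to\dots\to F_k\to E_k\to\dots\to E_1, \tag{9}$$
where subscripts are ranks. We take the middle map to be that of a link $V$ of kind B, C or D, with group $G$. The other maps are arbitrary.

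Where the maps on the left are injective and those on the right are surjective, the $F_q$ and the $E_p^\vee$ form two isotropic flags in $V$. The type is then determined by their relative position $w$ in the Weyl group of $G$. Let $\Omega_w$ be the locus of Theorem 3.5 for this type.

Regard $\mathfrak S_w(x;y)$ as a polynomial in $x_1,\dots,x_k$ and $y_1,\dots,y_k$. The products of elementary symmetric polynomials
$$e_{i_1}(x_1)\,e_{i_2}(x_1,x_2)\cdots e_{i_{k-1}}(x_1,\dots,x_{k-1}),\qquad 0\le i_p\le p,$$
form a basis of $\mathbb Z[x]$ over the symmetric polynomials (cf. [F4, Lemma 2.1]). Expand $\mathfrak S_w(x;y)$ in this basis and its counterpart for $y$, writing the coefficients as polynomials in the $e_i(x_1,\dots,x_k)$ and $e_i(y_1,\dots,y_k)$. Replace each $e_i(x_1,\dots,x_p)$ by a variable $c_i(p)$, and each $e_i(y_1,\dots,y_q)$ by $d_i(q)$. Call the result $\mathfrak S_w^G(c,d)$.

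**Proposition 4.1.** *The locus $\Omega_w$ is represented by $\mathfrak S_w^G(c,d)$, with $c_i(p)=c_i(E_p)$ and $d_i(q)=c_i(F_q)$.*

*Proof.* We use Fulton's pushforward argument, in the universal case. Let $\rho$ be the projection from the bundle of pairs of complete flags $U_\bullet\subset F_k$ and $U'_\bullet\subset E_k^\vee$. Let $D$ be the locus where each $F_q$ maps into $U_q$ and each $E_p^\vee$ maps into $U'_p$. It is cut out by successive sections of the bundles $F_q^\vee\otimes U_{q+1}/U_q$ and $E_p\otimes U'_{p+1}/U'_p$. Let $\eta$ be the product of their top Chern classes. Over the open set where all $F_q\to F_k$ and $E_p^\vee\to E_k^\vee$ are injective, $D$ is a section of $\rho$.

The rest of $D$ has smaller dimension. Indeed, suppose $F_q\to F_k$ has kernel of dimension $m_q$, so that $m_k=0$. This is a condition of codimension $\sum m_q(1+m_q-m_{q+1})$ on the maps. The flags containing the images form a family of dimension $\sum m_q$. The difference is
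$$\tfrac12\Bigl(m_1^2+\sum_{q<k}(m_q-m_{q+1})^2\Bigr),$$
which is positive unless every $m_q$ is zero. The same holds on the other side. By homogeneity, the estimate remains true with the flags fixed.

It follows that $\eta\cdot\mathfrak S_w(x;y)$ is the class of a variety that maps birationally onto $\Omega_w$. Here $x$ and $y$ are the Chern roots given by the two flags. By repeated use of [F4, Lemma 3.2],
$$\rho_*\Bigl(\eta\prod_{p<k}c_{i_p}(U_p'^{\,\vee})\prod_{q<k}c_{j_q}(U_q)\Bigr)=\prod_{p<k}c_{i_p}(E_p)\prod_{q<k}c_{j_q}(F_q).$$
This is the substitution defining $\mathfrak S^G_w(c,d)$. ∎

**Proposition 4.2.** *In kinds B and C, $\Omega_w$ is the set of points where, for all $1\le p,q\le k$,*
$$\begin{aligned}
\operatorname{rank}(F_q\to E_p)&\le\#\{j\le p\mid w(j)\le q\},\\
\operatorname{rank}(F_q\oplus E_p^\vee\to V)&\le p+q-\#\{j\le p\mid w(j)>N-q\}.
\end{aligned}$$

*Proof.* For two complete isotropic flags, these are the usual conditions defining the Schubert variety of $w$. They are closed conditions, so they hold on $\Omega_w$.

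For the converse, consider the fiber of $D$ over a pair of flags. Each of its components has at least the expected dimension, so the preceding count shows that the injective maps are dense in it. Hence a point lies in $\Omega_w$ as soon as the images $K_q$ of $F_q$ and $K_p'$ of $E_p^\vee$ can be enlarged to complete flags satisfying the conditions.

With the $K'_p$ fixed, the conditions are upper bounds on $\dim(K_q+L)$, for $L$ in the chain
$$K_1'\subset\dots\subset K_k'\subset K_k'^{\,\perp}\subset\dots\subset K_1'^{\,\perp}\subset V.$$
Each bound increases by at most $1$ from $q$ to $q+1$.

Take the largest $q$ with $\dim K_q<q$, so that $\dim(K_{q+1}/K_q)\ge2$. Choose $\xi\in K_{q+1}\smallsetminus K_q$ in the smallest possible member of the chain, and replace $K_q$ by $K_q+\mathbb C\xi$. If $\xi\in L$, then $K_q+L$ is unchanged. Otherwise $K_{q+1}\cap L\subset K_q$, and so
$$\dim(K_q+\mathbb C\xi+L)<\dim(K_{q+1}+L).$$
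In both cases the bound is preserved. Repeat until $K_\bullet$ is complete, and then treat $K'_\bullet$ in the same way. ∎

**Remark 4.3.** The requirement that $E$ be a subbundle of $V$ in a link cannot simply be dropped. Kresch and Tamvakis [K-T] show by an example that the loci of arbitrary isotropic morphisms into $V$ have no Chern class formula.

The scheme structure used here is the one pulled back from the reduced universal locus. When links of kind B, C or D are present, we have not determined generators for its ideal. In particular, we do not know whether the minors of the composites in Remark 3.8 generate a radical ideal for every sequence of general and symmetric maps.
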